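# Horizon and shadow in bootstrapped Newtonian gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective metric of bootstrapped Newtonian gravity contains a second post-Newtonian parameter $\Xi$, which orbital data confine to intervals several hundred units wide. We solve the equation defining this metric in closed form, with its full functional freedom. For every static black hole solution, the measured shadow of Sgr A* gives $-0.97-0.56K<\Xi<0.45+0.70K$ at two standard deviations. Here $K$ measures terms of fourth and higher post-Newtonian order, and it vanishes on an infinite-dimensional class of solutions. If a relation between the effective pressures, known in the weak field, holds exactly, the black hole is unique. It has $\Xi=-(83+54\sqrt3)/676\simeq-0.261$ and a shadow $6.8\%$ larger than Schwarzschild's. We also show that no bootstrapped black hole obeys the null energy condition, and we correct the precession formula behind the earlier bounds.

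## I. Introduction

Bootstrapped Newtonian gravity adds gravitational self-coupling to the Poisson equation and treats the resulting equation nonperturbatively [1]. Casadio, Giusti, Kuntz and Neri [2] turned its vacuum potential into a spacetime metric by reading the Newtonian radius as a harmonic coordinate. They solved the harmonic condition by series. With the first post-Newtonian parameters set to $\beta=\gamma=1$, one number $\Xi$ remains free at second order. Matching to a near-horizon series gave an areal horizon radius of about $2.4\,R_g$, where $R_g=G_NM/c^2$ [2,4].

D'Addio, Casadio, Giusti and De Laurentis [3] confronted this metric with orbital data. They obtained $-1150<\Xi<1167$ from Venus and $-103<\Xi<326$ from the star S2. We know of no later bound on $\Xi$ itself. Newer stellar data [5,6] and generic Solar System limits on second order effects [7] can be translated into such bounds, but we shall see that they only reach $|\Xi|\sim10^2$.

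A black hole shadow probes much stronger fields. Psaltis *et al.* [8] used it to bound second post-Newtonian coefficients, and the Event Horizon Telescope (EHT) Collaboration applied the idea to Sgr A* [7]. Völkel *et al.* [9] showed, however, that such bounds can disappear when higher order coefficients are allowed to vary. A reliable test must therefore control the whole series.

In this work we obtain that control from the general solution of the harmonic condition. The resulting bound leaves the third post-Newtonian coefficient arbitrary and collects all higher ones in one explicit number $K$. For $K\lesssim1$, the allowed interval is more than a hundred times narrower than the best one in Ref. [3]. It remains narrower up to $K\simeq300$.

Section II contains the exact metric and its precession, horizon and shadow. Section III compares them with published measurements, and Sec. IV summarizes the results and their assumptions. We set $G_N=c=R_g=1$.

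## II. Bootstrapped Newtonian vacuum

### A. Vacuum potential

The choice $\beta=\gamma=1$ fixes the self-coupling constant to one. The vacuum potential [1] is then $V=(1-s^2)/4$, and $B\equiv-g_{tt}=1+2V$ reads [2]

$$
B=\frac{3-s^2}{2},\qquad s=\left(1+\frac6r\right)^{1/3},\tag{1}
$$

where $r$ is the harmonic radius. With a subscript $r$ denoting a derivative of $B$, $W$, $X$ or $F$,

$$
B_r=\frac{2}{s\,r^2},\qquad \frac{r\,B_{rr}}{B_r}=-2+\frac{2}{r+6}.\tag{2}
$$

Thus $B$ is increasing and concave. It vanishes at the known radius [1,2]

$$
r_H=\frac{6}{3\sqrt3-1}\simeq1.429881 .\tag{3}
$$

We shall also use the variable $z=1-r_H/r$, in terms of which

$$
B=\frac32\left[1-(1-a z)^{2/3}\right],\qquad a=1-3^{-3/2}=\frac{2}{\sqrt3\,r_H}\simeq0.80755 .\tag{4}
$$

The Taylor series of $B$ in $z$ starts with $az$, has positive coefficients, and sums to one at $z=1$. Hence $B/z$ is increasing and

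$$
a z\le B\le a z+(1-a)z^2,\qquad 0\le z\le1 .\tag{5}
$$

### B. Vacuum effective metric

In terms of the areal radius $\bar r$, the metric of Refs. [2,3] is $ds^2=-B\,dt^2+A\,d\bar r^2+\bar r^2d\Omega^2$, with

$$
\begin{aligned}
B&=1-\frac2{\bar r}-\frac{2(5+6\Xi)}{3\bar r^3}+O(\bar r^{-4}),\\
A&=1+\frac2{\bar r}+\frac{4(1+\Xi)}{\bar r^2}+\frac{2(9+14\Xi)}{\bar r^3}+O(\bar r^{-4}),\\
r&=\bar r-1-\frac{2\Xi}{\bar r}+O(\bar r^{-2}).
\end{aligned}\tag{6}
$$

As in Ref. [2], we take $r$ to be a smooth, invertible, increasing function of $\bar r$. We also take all functions to have expansions in inverse powers of the radius that can be differentiated term by term.

Let $x$ be the quasiglobal coordinate (see, e.g., Ref. [10]), defined by $dx=\sqrt{AB}\,d\bar r$, so that

$$
ds^2=-B\,dt^2+\frac{dx^2+\Delta\,d\Omega^2}{B},\qquad\Delta=B\,\bar r^2 .\tag{7}
$$

A prime will always mean $d/dx$. The harmonic condition, Eq. (3.4) of Ref. [2], becomes

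$$
(\Delta\,r')'=2r .\tag{8}
$$

We now take $W=\Delta\,r'$ as the unknown and regard it as a function of $r$. Equation (8) says that $dx=dW/2r$, and the definition of $W$ says that $\Delta=W\,dx/dr$. Therefore

$$
ds^2=-B\,dt^2+\frac{h^2dr^2+h\,W\,d\Omega^2}{B},\qquad h=\frac{W_r}{2r}.\tag{9}
$$

Conversely, Eq. (9) solves Eq. (8) for any $W$ with $W>0$ and $W_r>0$. With $B$ given by Eq. (1), it is the general solution of the reconstruction problem.

To locate $\Xi$ in this solution, note that Eq. (6) gives $r'=1+O(\bar r^{-3})$, and so $W=\bar r^2-2\bar r+O(\bar r^{-1})$. We can therefore write

$$
W=r^2-1+4X(r),\qquad X=\Xi+\frac{\Xi_1}{r}+\frac{\Xi_2}{r^2}+\dots\tag{10}
$$

Every $X$ of this form reproduces Eq. (6). Indeed, $h=1-2\Xi_1/r^3+O(r^{-4})$ and, with a suitable origin, $x=r+\Xi_1/r^2+O(r^{-3})$. It follows that

$$
\Delta=x^2-1+4\Xi+O(x^{-2}),\qquad B=\frac{x-1}{x+1}-\frac{10}{3x^3}+O(x^{-4}).\tag{11}
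$$

Inverting $\bar r^2=\Delta/B$ gives

$$
x=\bar r-1-\frac{2\Xi}{\bar r}-\frac{4\Xi+5/3}{\bar r^2}+O(\bar r^{-3}),\tag{12}
$$

and Eq. (6) follows from Eq. (11) and $AB=(dx/d\bar r)^2$.

The whole freedom of the metric is thus one function $X(r)$, whose value at infinity is $\Xi$. The coefficient $\Xi_1$ first enters at third post-Newtonian order, and $\Xi_2$ at fourth.

#### 1. Precession

Let $u=1/\bar r$. A timelike geodesic with energy $E$ and angular momentum $J$ per unit mass obeys

$$
AB\left(\frac{du}{d\phi}\right)^2=\frac{E^2-B}{J^2}-B\,u^2 .\tag{13}
$$

Write its turning points as $u_\pm=(1\pm e)/\ell$, so that $J^{-2}=\ell^{-1}+O(\ell^{-2})$. By Eq. (6), the right-hand side of Eq. (13) has quadratic coefficient $-1$ and cubic coefficient $\mu=2+2(5+6\Xi)/(3J^2)$. It therefore equals

$$
(u_+-u)(u-u_-)\left[1-\mu\,(u+u_++u_-)+O(\ell^{-3})\right].
$$

Setting $u=(1+e\cos\chi)/\ell$ and using $\sqrt{AB}=1+2\Xi u^2+O(u^3)$, we find

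$$
\frac{d\phi}{d\chi}=1+\frac{\mu(3+e\cos\chi)}{2\ell}+\frac{3\mu^2(3+e\cos\chi)^2}{8\ell^2}+\frac{2\Xi(1+e\cos\chi)^2}{\ell^2}+O(\ell^{-3}).\tag{14}
$$

Integration over one period gives the advance

$$
\Delta\phi=\frac{6\pi}{\ell}+\frac{\pi}{\ell^2}\left[37+\frac32e^2+(16+2e^2)\,\Xi\right]+O(\ell^{-3}).\tag{15}
$$

References [2,3] have $22+8e^2$ in place of $16+2e^2$. The precession intervals of Ref. [3] must therefore be enlarged by the ratio of these two factors.

The $e^2$ term can be checked against light bending. It comes only from the term $2\Xi u^2$ in $\sqrt{AB}$. On a ray $u=\cos\phi/\bar r_0$, that term gives a deflection $\pi\Xi/\bar r_0^2$, in agreement with Eq. (4.44) of Ref. [2].

#### 2. Horizon

We call a solution a *black hole* if $B$ and $\bar r$ extend as $C^3$ functions of $x$ to a finite point where $B=0$ and $\bar r=\bar r_H>0$. Since $B_r\neq0$, the function $r(x)$ is also $C^3$ there, and it takes the value $r_H$.

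At the horizon $\Delta=0$, so $W=0$. Every black hole therefore satisfies

$$
X(r_H)=\Xi_*\equiv\frac{1-r_H^2}{4}=-\frac{83+54\sqrt3}{676}\simeq-0.26114 .\tag{16}
$$

At the same point, Eq. (8) reduces to $\bar r_H^2B_r\,r'^2=2r_H$. Hence $h=1/r'$ is finite, and the surface gravity $\kappa=B'/2$ obeys

$$
\kappa\,\bar r_H=(\sqrt3\,r_H)^{-1/2}\simeq0.6354\tag{17}
$$

for every $X$. The Schwarzschild value is $1/2$.

The effective density and pressures are defined by the Einstein tensor of the metric (7):

$$
\begin{aligned}
8\pi\bar r^2\rho&=1-B\bar r'^2-\bar r\bar r'B'-2B\bar r\bar r'',\\
8\pi\bar r^2p_r&=-1+B\bar r'^2+\bar r\bar r'B',\\
8\pi\bar r^2p_t&=\tfrac12\bar r^2B''+\bar r\bar r'B'+B\bar r\bar r''.
\end{aligned}\tag{18}
$$

**Null energy condition.** At large distance this condition holds for $\Xi<-5/4$ [2]. Equation (17) already violates Visser's bound $\kappa\bar r_H\le1/2$, which follows from the weak energy condition [11]. We now show that the null condition also fails for every black hole.

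Differentiating Eq. (8) and evaluating at the horizon gives $2\Delta'r''/r'+\Delta''=2$. At that point we also have

$$
\Delta''=\bar r_H^2B''+8\kappa\bar r_H\bar r',\qquad
\frac{\Delta'r''}{r'}=\bar r_H^2B''-\frac{2r_HB_{rr}}{B_r}.
$$

Solving for $B''$ and using Eqs. (2) and (18), we obtain

$$
8\pi\bar r_H^2(\rho+p_t)=\frac43\left[\frac1{r_H+6}-\kappa\,\bar r_H\,\bar r'\right]\quad\text{at the horizon}.\tag{19}
$$

Suppose that $\rho+p_r\ge0$ throughout the exterior. Then $\bar r''\le0$, and since $\bar r'\to1$ at infinity, $\bar r'\ge1$ everywhere. The bracket in Eq. (19) is then below $0.135-0.635$. Thus $\rho+p_t<0$ just outside the horizon, whatever the value of $\Xi$.

**The minimal black hole.** Equation (18) gives $16\pi\bar r^2(p_r+p_t)=\Delta''-2$. Moreover, $\Delta=hW$ and $W'=2r$ imply $W^2h'=\Delta'W-2r\Delta$. Differentiating this identity, and integrating $X_r=r(h-1)/2$, we find

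$$
(W^2h')'=16\pi\,\bar r^2\,(p_r+p_t)\,W,\qquad
\Xi=\Xi_*+\frac12\int_{r_H}^\infty r\,(h-1)\,dr .\tag{20}
$$

The quantity $W^2h'$ vanishes at the horizon, and $h\to1$ at infinity. If $p_r+p_t\ge0$ everywhere, then $h'\ge0$, so $h\le1$ and $\Xi\le\Xi_*$. In the same way, $p_r+p_t\le0$ gives $\Xi\ge\Xi_*$.

If $p_t=-p_r$, then $h=1$ and $X$ is constant. The black hole is then unique:

$$
ds^2=-B\,dt^2+\frac{dr^2+(r^2-r_H^2)\,d\Omega^2}{B},\qquad\Xi=\Xi_* .\tag{21}
$$

This metric meets all our requirements. The function $\bar r^2=(r+r_H)(r-r_H)/B$ is analytic at $r_H$, and it increases because $B$ is concave. The horizon has $\bar r_H=(\sqrt3\,r_H^3)^{1/2}\simeq2.250$.

The relation $p_t=-p_r$ is an additional assumption, with two motivations. First, it holds for every $\Xi$ at both orders, $\bar r^{-4}$ and $\bar r^{-5}$, computed in Ref. [2].

Second, it follows from any static action of the form

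$$
\int d^3x\,\sqrt{\hat g}\,\left[\hat R-f(V)\,\hat g^{ij}\partial_iV\partial_jV\right],
$$

where $\hat g=dx^2+\Delta\,d\Omega^2$ in spherical symmetry. Varying $\hat g$ gives $\hat R_{ij}=f\,\partial_iV\partial_jV$, whose angular component is $\Delta''=2$. Static General Relativity has this form with $f=2/(1+2V)^2$ [12], so the relation holds whenever only the function $f$ is modified.

We call Eq. (21) the minimal black hole. The general bound derived next does not assume $p_t=-p_r$.

#### 3. Shadow

A photon from infinity reaches the horizon when its impact parameter is smaller than

$$
b=\min_{r>r_H}\frac{\bar r}{\sqrt B}.\tag{22}
$$

This is the shadow radius. The minimum is attained, because $\bar r/\sqrt B$ diverges at both ends of the interval.

For the minimal black hole, $b=\min\sqrt{r^2-r_H^2}/B$. The stationary points solve $F\equiv r^2-rB/B_r=r_H^2$. We have $F(r_H)=r_H^2$, and

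$$
\frac{F_r}{r}=1-\frac{B\,r\,s}{2}\left(3-\frac{2}{r+6}\right)
$$

decreases from $1$ to $-\infty$. There is thus exactly one root outside the horizon. It lies at $r\simeq2.437$ and gives

$$
b_*\simeq5.547,\qquad\frac{b_*}{3\sqrt3}-1\simeq0.068 .\tag{23}
$$

For a general black hole, define $K$ as the smallest non-negative number such that

$$
|X(r)-\Xi|\le|\Xi_*-\Xi|\,\frac{r_H}{r}+K\,\frac zr\qquad\text{for all }r>r_H .\tag{24}
$$

The first term is the horizon value of the remainder $|X-\Xi|$, continued outward as $1/r$. This is the slowest decay allowed by Eq. (10), and $K$ measures any excess over it. The number $K$ has three useful properties.

1. It is finite for every black hole, because $X$ is differentiable at $r_H$ and $r(X-\Xi)$ is bounded. Equation (24) is a definition and excludes no solution.
2. It vanishes whenever $r|X-\Xi|$ is largest at the horizon. This includes every series (10) that converges down to $r_H$ and whose coefficients $\Xi_1,\Xi_2,\dots$ have one sign. No smallness is required.
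3. If the series converges absolutely at $r_H$, the inequality $1-(1-z)^{n-1}\le(n-1)z$ gives

$$
K\le\sum_{n\ge2}\frac{(n-1)\,|\Xi_n|}{r_H^{\,n-1}} .\tag{25}
$$

Neither $\Xi$ nor $\Xi_1$ appears in Eq. (25).

We now prove that every black hole with shadow radius $b$ satisfies

$$
\min\{\Xi_*,\;L(b)-0.56K\}\le\Xi\le\max\{\Xi_*,\;U(b)+0.70K\},\tag{26}
$$

where

$$
L(b)=0.191\,b-1.699,\qquad U(b)=0.1295\,b^2-0.6389\,b-0.133 .\tag{27}
$$

The proof uses two expressions for $W$. The first follows from Eqs. (10) and (16), and the second from $WW_r=2r\Delta$ and $W(r_H)=0$:

$$
W=z\,r\,(r+r_H)+4(X-\Xi_*),\qquad W^2=4\int_{r_H}^rB\,\bar r^2\,r\,dr .\tag{28}
$$

**Lower bound.** Assume $\Xi\le\Xi_*$, since otherwise there is nothing to prove. Equations (24) and (28) give

$$
W\le z\left[r(r+r_H)+4\left(\Xi-\Xi_*+\frac Kr\right)\right].\tag{29}
$$

By Eq. (22), $\bar r^2\ge b^2B$ everywhere, and by Eq. (5), $B\ge az$. At $r=5r_H/4$, where $z=1/5$, we therefore have

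$$
W^2\ge4a^2b^2\int_{r_H}^{5r_H/4}\frac{(r-r_H)^2}{r}\,dr=\frac{16\,b^2}{3}\left(\ln\frac54-\frac7{32}\right),\tag{30}
$$

so that $W\ge0.1530\,b$. Inserting this in Eq. (29) yields

$$
\Xi\ge\Xi_*-\frac{45}{64}r_H^2+\frac54\,(0.1530\,b)-\frac{4K}{5r_H}\ge L(b)-0.56K .\tag{31}
$$

**Upper bound.** Now assume $\Xi\ge\Xi_*$. Equations (24) and (28) give

$$
W\ge z\left[r(r+r_H)+4\left(\Xi-\Xi_*-\frac Kr\right)\right].\tag{32}
$$

Take $r$ to be a radius at which the minimum (22) is attained, so that $\bar r^2=b^2B$ there. Both $\bar r$ and $B/z$ increase outward, so in the integral (28) they are bounded by their values at the upper limit. Since $rz=r-r_H$, this gives

$$
W^2\le b^2B\cdot\frac Bz\cdot2(r-r_H)^2 .
$$

Together with Eq. (5), it implies

$$
\frac Wz\le b\,r\,G(z),\qquad G(z)=\sqrt{2z}\,\left[a+(1-a)z\right].\tag{33}
$$

The function $G$ is concave on $(0,1]$ because $a>3/4$. Its tangent at $z=9/16$ gives $G\le0.371+1.068z$, and hence $rG\le1.439\,r-1.527$. Combining Eqs. (32) and (33) and maximizing over $r$, we obtain

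$$
\begin{aligned}
4\left(\Xi-\Xi_*-\frac K{r_H}\right)&\le(1.439\,b-r_H)\,r-r^2-1.527\,b\\
&\le\tfrac14(1.439\,b-r_H)^2-1.527\,b .
\end{aligned}\tag{34}
$$

Expanding the square and rounding each coefficient upward gives $\Xi\le U(b)+0.70K$. This completes the proof of Eq. (26).

Some measure of the remainder, such as $K$, must enter any bound on $\Xi$. To see this, add to $X$ a smooth step of any fixed height between $r_0$ and $2r_0$. For large enough $r_0$, both $W$ and $\bar r$ remain increasing. The new solution has a different $\Xi$ and the same geometry for $r<r_0$. Orbital bounds exclude such solutions implicitly, by truncating Eq. (6).

## III. Astronomical tests

All numbers below come from inserting published measurements into the formulas of Sec. II. No data have been refitted. When comparing different sources, we treat $\Xi$ as universal, as in Ref. [3].

### A. Perihelion precession in the Solar System

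With Eq. (15), the Venus interval of Ref. [3] grows by the factor $11/8$ (Table I).

For Mercury, one unit of $\Xi$ changes the precession rate by $3.1\times10^{-6}$ arcseconds per century. Ranging to MESSENGER determines the total rate to $1.5\times10^{-3}$ arcseconds per century [13]. This corresponds to a resolution of about $500$ in $\Xi$.

Reference [7] estimates from solar light deflection that second order terms cannot exceed about 35 times their Schwarzschild value. The second order deflection at fixed impact parameter is proportional to $15/4+\Xi$, so this estimate amounts to $|\Xi|\lesssim130$.

### B. S-star dynamics

Following Ref. [3], we identify the measured parameter $f_{\rm SP}$ with the ratio of $\Delta\phi$ to $6\pi/\ell$. Equation (15) then gives

$$
\Xi=\frac{6\,\ell\,(f_{\rm SP}-1)-37-3e^2/2}{16+2e^2}.\tag{35}
$$

We use $\ell=5323$ and $e=0.8846$ for S2 [3], and $\ell\simeq539$ and $e\simeq0.983$ for the recently discovered star S301 [6]. The identification is approximate, because $f_{\rm SP}$ is fitted as a factor multiplying the whole first post-Newtonian acceleration.

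| Orbit | Measurement | $\Xi$ in Ref. [3] | $\Xi$ from Eq. (15) |
|---|---|---|---|
| Venus | as in Ref. [3] | $[-1150,\ 1167]$ | $[-1581,\ 1605]$ |
| S2 (2020) | $f_{\rm SP}=1.10\pm0.19$ [14] | $[-103,\ 326]$ | $[-166,\ 525]$ |
| S2 (2024) | $f_{\rm SP}=0.918\pm0.128$ [5] | – | $[-384,\ 81]$ |
| S301 (2026) | $f_{\rm SP}=0.94\pm0.88$ [6] | – | about $[-170,\ 150]$ |

*Table I. Intervals for $\Xi$ from orbital precession, at one standard deviation.*

### C. Shadow of Sgr A*

#### 1. Data

The EHT Collaboration reports the fractional deviation $\delta=b/(3\sqrt3)-1$. With the ratio of mass to distance taken from stellar orbits, the 68% intervals are [7]

$$
\delta=-0.08\pm0.09\ \ (\text{VLTI}),\qquad\delta=-0.04^{+0.09}_{-0.10}\ \ (\text{Keck}).\tag{36}
$$

They include a calibration of the bright ring against the shadow, based on Kerr and non-Kerr images. We assume that this calibration applies to the metrics (9). Our baseline is the VLTI value with doubled error bars.

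#### 2. Results

Both $L$ and $U$ increase over the relevant range of $b$, so Eq. (26) only needs to be evaluated at the ends of each interval. The results are listed in Table II.

| Data | Range of $b$ | Lower limit on $\Xi$ | Upper limit on $\Xi$ |
|---|---|---|---|
| VLTI, $1\sigma$ | $[4.312,\ 5.249]$ | $-0.88-0.56K$ | $0.09+0.70K$ |
| VLTI, $2\sigma$ | $[3.845,\ 5.716]$ | $-0.97-0.56K$ | $0.45+0.70K$ |
| Keck, $2\sigma$ | $[3.949,\ 5.924]$ | $-0.95-0.56K$ | $0.63+0.70K$ |

*Table II. Limits on $\Xi$ from the shadow of Sgr A\*, valid for every static bootstrapped black hole.*

The baseline gives our main bound,

$$
\boxed{-0.97-0.56\,K<\Xi<0.45+0.70\,K}\tag{37}
$$

For $K=0$, the interval has width $1.42$. This is about 300 times narrower than the S2 interval of Ref. [3] and 1600 times narrower than its Venus interval, although those are quoted at one standard deviation. It is narrower than every entry of Table I for all $K<240$.

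For a direct comparison with Ref. [3], one can instead treat the truncated metric (6) as exact, as was done there when integrating orbits. This is the approach of Ref. [8]. The condition $d(\bar r^2/B)/d\bar r=0$ for a circular photon orbit gives

$$
\Xi=\frac{\bar r^2(\bar r-3)}{10}-\frac56,\qquad b^2=\frac{5\bar r^3}{3\bar r-4}.\tag{38}
$$

Such an orbit exists only for $\Xi\ge-37/30$. The outermost one has $\bar r\ge2$, where both expressions increase. The limit $b<5.716$ requires $\bar r<3.48$, so $-1.24<\Xi<-0.25$. This interval is of the same order as Eq. (37), but it has no control on the omitted terms.

The minimal black hole has no parameter besides its mass. Its prediction $\delta=0.068$ lies $1.6\sigma$ above the VLTI value and $1.2\sigma$ above the Keck value, so it is still allowed. Its horizon radius $2.25$ is slightly above the limit of about $2.2$ recently inferred with a Gaussian-process prior over metrics [15]. That limit depends on the prior.

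Rotation is not included in our analysis. In the Kerr metric, it reduces the shadow size by at most about $7.5\%$ [7]. If the same held here, the static radius could reach $b=6.18$, and the upper limit in Eq. (37) would become $0.87+0.70K$. This figure is only an estimate, since we have not constructed a rotating bootstrapped metric.

## IV. Conclusions

We have written all static, spherically symmetric effective metrics of the bootstrapped Newtonian vacuum with $\beta=\gamma=1$ in the closed form (9). They are labeled by one function $X(r)$, which tends to $\Xi$ at infinity. A regular horizon fixes $X(r_H)=\Xi_*$ and $\kappa\bar r_H\simeq0.635$, and it forces a violation of the null energy condition. These three statements hold for every choice of $X$.

If Sgr A* is described by one of these black holes, its shadow gives Eq. (37), and in particular $|\Xi|<1+0.7K$. Orbits only give $|\Xi|\lesssim10^2$–$10^3$, and the earlier orbital limits become weaker once the precession formula is corrected. Our bound assumes a static metric and the EHT calibration. It also depends on $K$, which the bootstrapped potential does not determine. We have shown that no bound on $\Xi$ can avoid some dependence of this kind.

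If the weak-field relation $p_t=-p_r$ is exact, no freedom remains. The metric is then Eq. (21), with $\Xi\simeq-0.261$ and a shadow $6.8\%$ larger than in General Relativity. A shadow measurement at the $2\%$ level, with the effect of spin under control, would separate the two predictions by more than three standard deviations.
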